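\documentclass{amsart}
\usepackage{amssymb, mathtools, enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The shapes of $e$-positive and decomposable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05C05, 05C70}
\keywords{chromatic symmetric function, $e$-positivity, connected partition, pathwidth, specialization}

\begin{document}
\begin{abstract}
By Wolfgang's criterion, an $e$-positive tree has a connected partition of every type. We classify the trees with this property up to homeomorphism. A tree has such a subdivision if and only if its maximum degree is at most four, each vertex of degree four has a leaf neighbor, and one path contains all vertices of degree four and all trivalent vertices without a leaf neighbor. Consequently, every $e$-positive tree has pathwidth at most two. A sieve argument shows further that an $e$-positive tree on $n$ vertices has $O(n/\log n)$ leaves, so only subexponentially many trees are $e$-positive. We do not settle the conjecture of Dahlberg, She, and van Willigenburg that $e$-positive trees have maximum degree at most three. We show, however, that its recent proof for caterpillars cannot extend directly: Wolfgang's criterion permits arbitrarily many vertices of degree four, and no finite list of specializations of the kind used there excludes all the trees that remain.
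\end{abstract}
\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} of a finite graph $G$, due to Stanley~\cite{Sta95}, is
\[
X_G=\sum_\kappa\prod_{v\in V(G)}x_{\kappa(v)},
\]
where $\kappa$ ranges over the proper colorings of $G$ by positive integers. The graph is \emph{$e$-positive} if $X_G$ is a nonnegative combination of elementary symmetric functions. Stanley asked which graphs have this property. Hikita~\cite{Hik} established it for all unit interval graphs. For trees, the leading problem is a conjecture of Dahlberg, She, and van Willigenburg~\cite{DSv20}.

\begin{conjecture}[Dahlberg, She, and van Willigenburg]\label{conj}
No tree with a vertex of degree at least $4$ is $e$-positive.
\end{conjecture}

A \emph{connected partition} of $G$ divides $V(G)$ into \emph{blocks} that induce connected subgraphs. Its \emph{type} is the integer partition formed by the block sizes. Following Li~\cite{Li26}, we call $G$ \emph{CPET} if it has a connected partition of every type. Such graphs are also known as \emph{decomposable}~\cite{BF06} or \emph{arbitrarily vertex decomposable}~\cite{HW08}. Their role here comes from \cite[Prop.~1.3.3]{Wol97}.

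\begin{proposition}[Wolfgang]\label{prop:Wolfgang}
Every connected $e$-positive graph is CPET.
\end{proposition}

On the restrictive side, Barth and Fournier~\cite{BF06} proved that a CPET tree has maximum degree at most $4$, and that each vertex of degree $4$ has a leaf neighbor; see also Zheng~\cite{Zhe22} and Tom~\cite[Thm.~1.5]{Tom26}. Hor\v n\'ak and Wo\'zniak~\cite{HW08} showed that a CPET caterpillar has at most one vertex of degree $4$. Conjecture~\ref{conj} was proved for spiders by Tom~\cite{Tom26}, and for caterpillars by Tang, Wang, and Wang~\cite{TWW26}.

On the constructive side, Barth and Fournier~\cite{BF06} found arbitrarily large CPET trees with one vertex of degree $4$, and CPET trees with arbitrarily many trivalent vertices. The work closest to ours is that of Barth, Fournier, and Ravaux~\cite{BFR09}. They determined the homeomorphism classes containing CPET trees whose vertices of degree other than $2$ are arbitrarily far apart.

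We determine the homeomorphism classes of all CPET trees. Call a vertex \emph{heavy} if it has degree at least $4$, or has degree $3$ and no leaf neighbor. Call a tree a \emph{feather} if
\begin{enumerate}[label=(F\arabic*)]
\item its maximum degree is at most $4$, and each vertex of degree $4$ has a leaf neighbor;
\item its heavy vertices lie on one path.
\end{enumerate}

\begin{theorem}\label{thm:shape}
A tree has a CPET subdivision if and only if it is a feather.
\end{theorem}

This description leads to global restrictions on all $e$-positive trees. The implied constants in this paper are absolute.

\begin{theorem}\label{thm:structure}
Every CPET tree on $n\ge2$ vertices, and hence every $e$-positive tree on $n$ vertices, is a feather of pathwidth at most $2$. It has $O(n/\log n)$ leaves and $O(\sqrt n/\log n)$ vertices of degree $4$. As $n\to\infty$, the number of such trees is at most $\exp\bigl(O(n\log\log n/\log n)\bigr)$.
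\end{theorem}

By comparison, the number of caterpillars is already exponential in $n$. Caterpillars are exactly the trees of pathwidth at most $1$, so \cite[Thm.~1.3]{TWW26} gives the following consequence.

\begin{corollary}
Any counterexample to Conjecture~\ref{conj} is a feather of pathwidth exactly $2$.
\end{corollary}

We are unable to exclude this last case, and Conjecture~\ref{conj} remains open. Our results do show where the argument for caterpillars stops. That argument first isolates a unique vertex of degree $4$. By Theorem~\ref{thm:shape}, a CPET tree can have any number of them. The argument then shows that one of two fixed specializations is negative on $X_T$. Both are \emph{test specializations}, by which we mean real algebra homomorphisms $\theta$ on symmetric functions such that $\theta(e_1)=0$, every $\theta(e_j)$ is nonnegative, and only finitely many $\theta(e_j)$ are nonzero. This second step fails already for trees with five leaves.

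\begin{theorem}\label{thm:escape}
For every finite set $\Theta$ of test specializations, there are infinitely many CPET trees $T$ with five leaves and a vertex of degree $4$ such that $\theta(X_T)\ge0$ for all $\theta\in\Theta$.
\end{theorem}

Theorem~\ref{thm:escape} does not preclude a proof in which the specialization depends on the tree, and we do not claim that these trees are $e$-positive.

The construction behind Theorems~\ref{thm:shape} and~\ref{thm:escape} has three ingredients. First, all branching is placed just to one side of the middle of a long path, which takes care of every type with a large part. Second, each side branch is assigned its own prime, and obstructs only those block sizes that are powers of this prime. Third, the gaps between the side branches decrease rapidly, so that one obstruction can be repaired without creating another. The first ingredient adapts the balancing argument of \cite[Prop.~5.2]{TWW26}.

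Section~\ref{sec:spine} proves that CPET trees are feathers, and Section~\ref{sec:sieve} counts their leaves. Section~\ref{sec:construction} gives the construction and completes Theorem~\ref{thm:shape}. Section~\ref{sec:escape} proves Theorem~\ref{thm:escape}.

\section{The spine of a CPET tree}\label{sec:spine}

We first describe feathers, and then prove the necessity in Theorem~\ref{thm:shape}.

A \emph{branch} at a vertex $v$ of a tree $T$ is a component of $T-v$. It is \emph{minor} if two other branches at $v$ are at least as large. A \emph{comb} with \emph{root} $u_1$ consists of a path $u_1\cdots u_l$ and at most one leaf, called a \emph{tooth}, attached to each of $u_1,\dots,u_{l-1}$. In a feather we fix a \emph{spine}, which is a longest path containing all heavy vertices. The components left by deleting the spine are the \emph{side branches}.

\begin{lemma}\label{lem:feather}
In a feather, each side branch is a comb whose root is adjacent to the spine, and each vertex of degree $4$ has a leaf neighbor outside the spine. Every feather has pathwidth at most $2$.
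\end{lemma}

\begin{proof}
We may assume that the tree has an edge. The ends of the spine are then leaves. Direct each side branch away from the spine. Its vertices are not heavy, so each has at most two children, and if it has two, then one of them is a leaf. Thus the side branch is a comb.

Let $v$ have degree $4$. If no leaf neighbor of $v$ lay outside the spine, then by (F1) an end of the spine would be adjacent to $v$. Replacing this end by two vertices of a side branch at $v$ would lengthen the spine.

A comb has a path decomposition with bags of size at most $2$. Add to each bag the spine vertex at which the comb is attached. List these decompositions along the spine, separated by the bags formed by the edges of the spine. The result is a path decomposition with bags of size at most $3$.
\end{proof}

For a vertex $v$ of degree at least $3$, list the orders of its branches as
\[
a(v)\ge b(v)\ge c_1(v)\ge c_2(v)\ge\cdots,
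\]
and put $c(v)=\sum_ic_i(v)$. Then $v$ is heavy exactly when $c(v)\ge2$, and every minor branch at $v$ has order at most $c(v)$. We use the following results of Tom~\cite[Lem.~3.7 and Thm.~3.2(1),(3)]{Tom26}, numbered as in the arXiv version.

\begin{theorem}[Tom]\label{thm:Tom}
Let $v$ be a heavy vertex of a CPET tree on $n$ vertices, and write $b=b(v)$ and $c=c(v)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every partition of $n$ into parts greater than $c_1(v)$ has an ordering with no partial sum in $[b+1,\,b+c]$.
\item We have $b\ge2c-1$. If $b\ne2c-1$, then $b>c^2/2$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:minor}
Let $T$ be a CPET tree on $n$ vertices. Then every minor branch has at most $\sqrt n+3$ vertices and contains no heavy vertex of $T$.
\end{lemma}

\begin{proof}
Let $C$ be a minor branch at $w$. If $w$ is not heavy, then $C$ is a leaf. So suppose that $c=c(w)\ge2$. We claim that
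\begin{equation}\label{eq:c}
(c-3)(c-2)\le n.
\end{equation}
Theorem~\ref{thm:Tom}(ii) gives $n\ge2b(w)+c+1\ge5c-1$. This proves \eqref{eq:c} when $c\le7$, and also when $b(w)>c^2/2$.

The only other possibility is that $c\ge8$ and $b(w)=2c-1$. Put $y=\lfloor(3c-1)/2\rfloor$. The sums of $j$ integers from $[c+1,\,y]$ fill the interval $[j(c+1),\,jy]$. Since $4(y-c-1)\ge2c-8\ge c$, these intervals cover all integers from $4c+4$ on. In particular, $n$ has a partition into parts from $[c+1,\,y]$. In any ordering, its second partial sum lies in $[2c,\,3c-1]$, contrary to Theorem~\ref{thm:Tom}(i). This proves \eqref{eq:c}, and hence $|C|\le c\le\sqrt n+3$.

Suppose that $C$ contains a heavy vertex $v$. The branch at $v$ containing $w$ has more than $|C|$ vertices, while all other branches at $v$ lie in $C$. Thus $b(v)+c(v)+1\le c$, and $b=b(v)$ satisfies $b\le c-3$. By \eqref{eq:c}, we have $n\ge b(b+1)$. Every such integer has a partition into parts $b+1$ and $b+2$. These parts exceed $c_1(v)$, and in any ordering the first partial sum lies in $[b+1,\,b+c(v)]$. This again contradicts Theorem~\ref{thm:Tom}(i).
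\end{proof}

\begin{proposition}\label{prop:necessity}
Every CPET tree on $n$ vertices is a feather whose side branches have at most $2\sqrt n+6$ vertices each. Every tree with a CPET subdivision is a feather.
\end{proposition}

\begin{proof}
Condition (F1) is the theorem of Barth and Fournier~\cite{BF06} recalled in the introduction. If the smallest subtree containing all heavy vertices were not a path, then some vertex would have three branches that each contain a heavy vertex. The smallest of the three is minor, contrary to Lemma~\ref{lem:minor}. Thus (F2) holds.

Let $C$ be a side branch at a spine vertex $v$, and let $C'$ be the smaller of the two branches at $v$ that meet the spine. If $|C|\le|C'|$, then $C$ is minor, and Lemma~\ref{lem:minor} applies. Otherwise $C'$ is minor and contains no heavy vertex. Rerouting the spine from $C'$ into $C$ cannot lengthen it, so the path underlying the comb $C$ has at most $|C'|$ vertices. Hence $|C|\le2|C'|\le2\sqrt n+6$.

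Finally, let $T$ be a CPET subdivision of $H$. A vertex of $H$ with a leaf neighbor in $T$ also has one in $H$. Therefore the heavy vertices of $H$ are heavy in $T$, and $H$ inherits (F1) and (F2).
\end{proof}

\section{A sieve bound for the number of leaves}\label{sec:sieve}

In this section we prove Theorem~\ref{thm:structure}. Each prime will forbid certain positions for the branching vertices of the spine. We combine these restrictions with the standard upper bound sieve; see \cite[Thm.~2.2]{HR74}.

\begin{lemma}[Upper bound sieve]\label{lem:sieve}
Let $S$ be a subset of an interval of $N$ integers. Suppose that for each prime $p\le\sqrt N$, the set $S$ avoids $\omega(p)$ residue classes modulo $p$, where $0\le\omega(p)\le\min(2,\,p-1)$. Then
\[
|S|=O\Bigl(N\prod_{p\le\sqrt N}\bigl(1-\omega(p)/p\bigr)\Bigr).
\]
\end{lemma}

Let $T$ be a CPET tree on $n$ vertices, where $n$ is large. For each prime $p\le n$, fix a connected partition $\pi_p$ with one distinguished block $B_p$ such that $p\le|B_p|<2p$, and with all other blocks of size $p$. Write $x\bmod p$ for the least nonnegative residue of $x$.

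Let $C$ be a branch at a vertex $v$. Any block that meets $C$ and avoids $v$ lies inside $C$. Therefore,
\begin{equation}\label{eq:residue}
\text{if $B_p\not\subseteq C$, then the block of $v$ contains at least $|C|\bmod p$ vertices of $C$.}
\end{equation}

\begin{lemma}\label{lem:off}
The tree $T$ has $O(\sqrt n/\log n)$ vertices of degree $4$, and $O(n/\log n)$ trivalent vertices outside the spine.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of either kind. By Lemma~\ref{lem:feather}, two branches at $v$ avoid the spine, and one of them is a leaf $\ell$. Call the other $C$, and put $U_v=C\cup\{v,\ell\}$. Choose a prime $p=p_v$ dividing $|C|+1$. Proposition~\ref{prop:necessity} gives $p\le2\sqrt n+7$.

We claim that $|B_p\cap U_v|\ge p$. This is clear if $B_p\subseteq C$. Otherwise, by \eqref{eq:residue}, the block of $v$ contains $\ell$ and at least $p-1$ vertices of $C$. It has more than $p$ vertices in $U_v$, so it is $B_p$. This proves the claim.

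Since $|B_p|<2p$, vertices $v$ with disjoint sets $U_v$ receive different primes. Only $O(\sqrt n/\log n)$ primes are available. This bounds both the number of vertices of degree $4$ and the number of side branches containing a trivalent vertex. Each side branch has $O(\sqrt n)$ vertices, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:on}
The spine of $T$ contains $O(n/\log n)$ vertices of degree at least $3$.
\end{lemma}

\begin{proof}
Draw the spine from left to right. For a spine vertex $v$, let $x=x(v)$ and $y=y(v)$ be the orders of its left and right branches, with the value $0$ for an absent branch. Let $h=h(v)=n-x-y-1$ be the total order of its side branches. The numbers $x(v)$ increase strictly along the spine. We must count the vertices with $h\ge1$. At most $n/\log n$ of them have $h>\log n$, and we discard these.

Put $z=n^{1/4}$, and discard also the $O(z^2)$ vertices lying in some $B_p$ with $p\le z$. For each prime $p\le z$, choose a spine vertex $v_p$ that either belongs to $B_p$ or carries the side branch containing $B_p$.

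Let $v$ be a remaining vertex with $h<p\le z$. If $x(v)<x(v_p)$, then $B_p$ lies in the right branch at $v$. Applying \eqref{eq:residue} to all the other branches gives $(x\bmod p)+h+1\le p$. If $x(v)>x(v_p)$, then the same inequality holds with $y$ in place of $x$. Thus, modulo $p$,
\begin{equation}\label{eq:classes}
x(v)\not\equiv
\begin{cases}
-1,\dots,-h,&\text{if $x(v)<x(v_p)$},\\
n-1,\dots,n-h,&\text{if $x(v)>x(v_p)$}.
\end{cases}
\end{equation}

Cover $[0,n]$ by consecutive intervals of $N=\lceil z^2\rceil$ integers. Those containing some $x(v_p)$ account for $O(z^3)$ vertices. Consider any other interval. By \eqref{eq:classes}, the values $x(v)$ in it with $h(v)=1$ avoid one residue class modulo each prime $p\le z$. Those with $2\le h(v)\le\log n$ avoid two classes modulo each prime $p$ with $\log n<p\le z$. By Lemma~\ref{lem:sieve} and Mertens' theorem, these two sets have sizes
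\[
O\Bigl(\frac N{\log n}\Bigr)
\qquad\text{and}\qquad
O\Bigl(\frac{N(\log\log n)^2}{(\log n)^2}\Bigr),
\]
respectively. Summing over the intervals completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The first assertion follows from Propositions~\ref{prop:Wolfgang} and~\ref{prop:necessity} and Lemma~\ref{lem:feather}. If $T$ has $n_3$ trivalent vertices and $n_4$ vertices of degree $4$, then it has $2+n_3+2n_4$ leaves. Lemmas~\ref{lem:off} and~\ref{lem:on} therefore give the second assertion.

A tree with at most $L$ leaves is a subdivision of a tree with $j<2L$ edges. There are at most $4^j$ trees with $j$ edges, and each has at most $\binom nj$ subdivisions of order $n$. Summing over $j$, with $L=O(n/\log n)$, gives the last assertion.
\end{proof}

\section{A universal family of CPET trees}\label{sec:construction}

We prove the sufficiency in Theorem~\ref{thm:shape} in three steps. We first reduce the CPET property of a tree with two long legs to a local condition. We then verify this condition for one family of feathers. Finally, we obtain a subdivision of any given feather from this family.

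Part (i) of the next lemma is standard; see the proof of \cite[Prop.~5.2]{TWW26}.

\begin{lemma}\label{lem:basic}
Let $T$ be a tree.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $T$ has a connected partition of every type without parts $1$, then $T$ is CPET.
\item Let $T$ be CPET, let $\ell$ be a leaf with neighbor $u$, and let $uu'$ be another edge. Then the tree obtained by deleting $\ell$ and subdividing $uu'$ once is CPET.
\end{enumerate}
\end{lemma}

\begin{proof}
The type with all parts $1$ is always realized. For any other type, add the parts $1$ to a larger part, realize the new type, and split off leaves of the enlarged block one at a time. This proves (i).

In a connected partition without singletons, $\ell$ lies in the block of $u$. Placing the subdividing vertex in that block instead keeps every block connected. Thus (ii) follows from (i).
\end{proof}

We call the operation in (ii) \emph{straightening} the leaf $\ell$.

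\begin{lemma}[Two long legs]\label{lem:legs}
Let $K$ be a tree on $W\ge2$ vertices, and let $a\ge50W^3$. Form a tree $T$ on $n=2a-1$ vertices by attaching to $K$ two pendant paths $L$ and $R$, with $a$ and $a-W-1$ new vertices, respectively. Suppose that the following holds whenever $\lambda\vdash n$ has all parts in $[2,\,2W-1]$ and $m$ occurs at least $5W$ times in $\lambda$.
\begin{enumerate}[label=$(\ast)$]
\item Some subtree $T'\supseteq K$ with at most $5W$ vertices has a connected partition whose block sizes form a submultiset of $\lambda$, and $m$ divides $|L\setminus T'|$.
\end{enumerate}
Then $T$ is CPET.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(i), it suffices to realize each $\lambda\vdash n$ without parts $1$.

Suppose first that the largest part $\lambda_1$ is at least $2W$. Distribute the other parts one at a time into two groups, always adding to a group of smallest sum. The final sums $A\ge B$ satisfy $A-B\le\lambda_1$ and $A+B=n-\lambda_1$. Hence $2A\le n$ and $2B\le n-2W$, which give $A\le|L|$ and $B\le|R|$. Cut the blocks of the two groups from the free ends of $L$ and $R$. The remaining $\lambda_1$ vertices induce a subtree.

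Suppose now that all parts are less than $2W$. Some part $m$ occurs at least $n/(4W^2)\ge5W$ times. Take $T'$ as in $(\ast)$. Its partition has at most $5W/2$ blocks, so we can reserve $2W$ unused copies of $m$.

Among any $m$ integers, some nonempty subcollection has sum divisible by $m$. Thus all but at most $m-1$ of the other unused parts can be arranged into groups of at most $m$ parts, each with sum divisible by $m$. Each group has sum less than $2Wm$, and the total of these sums is at least
\[
n-5W-4Wm\ge2a-1-5W-8W^2\ge a.
\]
Select groups one after another for as long as their total does not exceed $|L\setminus T'|$. The shortfall is a multiple of $m$ smaller than $2Wm$, and reserved copies of $m$ make it up. The selected parts partition the path $L\setminus T'$, and the parts still unused partition the path $R\setminus T'$.
\end{proof}

We now define the family. Fix positive integers $r$ and $k$. By Dirichlet's theorem, there are arbitrarily large odd primes $p_1<\dots<p_r$ with $p_i\equiv1\pmod{p_j}$ for all $j<i$. Put
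\[
t_i=p_i^k,\qquad t=t_r,\qquad\text{and}\qquad Q=\bigl((rt)!\bigr)^2.
\]
Then
\begin{equation}\label{eq:primes}
p_j\nmid t_i(t_i+1)\qquad\text{for $j<i$}.
\end{equation}

Let $K_i$ be the following comb with labels $1,\dots,t_i+1$. Its teeth are $p_i,p_i^2,\dots,p_i^k$, and the tooth $y$ is attached to $y+1$. The remaining labels form a path in increasing order, and the root $v_i$ has label $t_i+1$. An interval of labels that does not end at a tooth induces a connected subgraph.

The tree $T$ will have vertex set $\{1,\dots,n\}$, with the label $y$ of $K_i$ placed at $x_i+y$. The roots and the vertices outside the combs are joined into a path in increasing order. Thus each $v_i$ has degree $4$: it carries a leaf and a comb with $k-1$ teeth. Write
\[
w_i=x_r+t_r+1-x_i\qquad\text{and}\qquad W=w_1.
\]
Working from $j=r-1$ down to $j=1$, choose the differences $x_{j+1}-x_j$ to be multiples of $Q$ such that
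\begin{equation}\label{eq:gap}
x_{j+1}-x_j>t(w_{j+1}+t+2).
\end{equation}
This determines $W$.

Next, choose $x_1\ge50W^3$ divisible by $Q$ so that no prime $q$ with $rt<q<2W$ divides any of the numbers $x_i+y$, where $1\le i\le r$ and $1\le y\le t_i$. Each such $q$ is coprime to $Q$ and excludes at most $rt<q$ residues of $x_1$, so the Chinese remainder theorem permits this choice. Finally, put $n=2x_1-1$.

For $m<2W$ and $1\le y\le t_i$, we have
\begin{equation}\label{eq:divide}
m\mid x_i+y\quad\Longrightarrow\quad m\mid y\ \text{ and }\ m\mid x_i.
\end{equation}
Indeed, each prime factor $q$ of $m$ is then at most $rt$. It divides $Q$, and hence $x_i$, to a higher power than it divides $y$. Therefore $x_i+y$ and $y$ are divisible by the same power of $q$.

\begin{proposition}\label{prop:universal}
The tree $T$ is CPET.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:legs} with $a=x_1$, where $K$ is induced by $[x_1+1,\,x_1+W]$. Let $\lambda$ and $m$ be as in that lemma.

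We will divide an initial segment of the vertex list into blocks. A \emph{cut at $z$} separates position $z$ from position $z+1$. The cuts are \emph{good at $K_i$} if one of the following holds:
\begin{itemize}
\item no cut lies in $[x_i+1,\,x_i+t_i]$;
\item there is a cut at $x_i$, and there is no cut at a tooth of $K_i$.
\end{itemize}
If the cuts are good at every comb, then all blocks are connected. Indeed, a block either is an interval inside one comb that does not end at a tooth, or meets each comb in a final segment, which may be empty.

The block sizes will be copies of $m$ together with some other parts of $\lambda$, each used once. All blocks before the first one meeting $K$ will have size $m$. We then keep only the blocks that meet $K$. Their union $T'$ has at most $5W$ vertices, so $\lambda$ contains enough copies of $m$, and $(\ast)$ holds. It remains to choose the blocks.

\smallskip\noindent\emph{Case 1: $m$ divides none of the $t_i$.}
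Cut at all multiples of $m$. If there is a cut at $x_i+y$ with $1\le y\le t_i$, then \eqref{eq:divide} gives a cut at $x_i$ and shows that $m\mid y$. Since the label of every tooth divides $t_i$, the label $y$ is not a tooth. Thus the cuts are good at every comb.

\smallskip\noindent\emph{Case 2: $m$ divides $t_j$.}
Then $m$ is a power of $p_j$ dividing $Q$. Hence $m$ divides every $x_i$, and $n\equiv-1\pmod m$. In particular, $\lambda$ has a part $s$ not divisible by $p_j$. Let $z$ be the largest multiple of $m$ such that
\[
z\le x_j\qquad\text{and}\qquad z+s\le x_j+t_j+m.
\]
Cut at the multiples of $m$ up to $z$, and then at $z+s$. If necessary, continue in steps of $m$ until reaching a cut $z'>x_j+t_j$. Then $z'\le x_j+2t$ and $z'\equiv s\pmod m$.

These cuts are good at $K_j$. Indeed, if $z=x_j$, then the later cuts are not divisible by $p_j$ and so avoid the teeth. If $z<x_j$, then the maximality of $z$ gives $z+s>x_j+t_j$, and no cut lies in $[x_j+1,\,x_j+t_j]$. The cuts are also good at each $K_i$ with $i<j$, since $m$ divides $x_i$ and divides no power of $p_i$. If $j=r$, then we are done.

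Suppose that $j<r$. From the parts of $\lambda$ other than the chosen part $s$, discard nonempty groups with sum divisible by $m$ for as long as possible. The remaining multiset $S$ has fewer than $m$ parts, none equal to $m$, and
\[
s+\sum_{s'\in S}s'\equiv-1\pmod m.
\]
If some $s'\in S$ is at least $w_{j+1}+m$, proceed from $z'$ in steps of $m$ to the last position not exceeding $x_{j+1}$, and then take a block of size $s'$. This block contains all of $K_{j+1},\dots,K_r$, so the cuts are good at every comb.

Otherwise, use all parts of $S$ immediately after $z'$. By \eqref{eq:gap}, the resulting cut is less than $x_{j+1}$. Continue in steps of $m$. These cuts are congruent to $-1$ modulo $m$, so there is a cut at $x_i-1$ for each $i>j$. For each such $i$, alter the vertex list by moving the vertex $x_i$, which is adjacent to $v_i$, to the place just before $v_i$. After the cut at $x_i-1$, the list now contains the labels $1,\dots,t_i$ of $K_i$, then the moved vertex, and then $v_i$.

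A cut follows the $y$th of these entries exactly when $m\mid y$. By \eqref{eq:primes}, no cut follows a tooth or the moved vertex. Hence the moved vertex lies in the block of $v_i$, and all blocks are connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
The necessity is contained in Proposition~\ref{prop:necessity}. Conversely, let $H$ be a feather. Paths are CPET, so assume that the spine of $H$ has $r\ge1$ vertices of degree at least $3$. By Lemma~\ref{lem:feather}, the $i$th of them carries a comb, say with $k_i$ teeth, and carries one further leaf if its degree is $4$.

Construct $T$ with this $r$, with $k>\max_ik_i$, and with $p_1>|V(H)|$. In the comb $K_i$, straighten $k-1-k_i$ of the teeth $p_i,\dots,p_i^{k-1}$. Straighten the tooth $p_i^k$ as well if the corresponding spine vertex of $H$ is trivalent. The resulting tree is homeomorphic to $H$, and it is CPET by Proposition~\ref{prop:universal} and Lemma~\ref{lem:basic}(ii).

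The edges at the retained teeth correspond to single edges of $H$. Every other maximal path with internal vertices of degree $2$ has at least $p_1-1\ge|V(H)|$ edges. Thus the tree is a subdivision of $H$.
\end{proof}

Lemma~\ref{lem:legs} also shows that Wolfgang's criterion allows the number of leaves to grow like a power of $n$.

\begin{corollary}
For some constant $c>0$ and infinitely many $n$, there is a CPET caterpillar on $n$ vertices with at least $cn^{1/3}/\log n$ leaves.
\end{corollary}

\begin{proof}
Let $W$ be large. By the prime number theorem and averaging, there is an integer $a\in[50W^3,\,100W^3]$ such that the open interval $(a,\,a+W)$ contains at least $W/(4\log W)$ primes. On the vertex set $\{1,\dots,2a-1\}$, make each such prime $y$ a leaf attached to $y+1$, and join the other vertices into a path in increasing order. For $2\le m<2W$, no multiple of $m$ is one of these primes. Cutting at the multiples of $m$ therefore verifies $(\ast)$.
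\end{proof}

\section{CPET trees that escape finitely many specializations}\label{sec:escape}

We prove Theorem~\ref{thm:escape} by giving the vertex of degree $4$ a trivalent neighbor with two long legs.

Let $p$ be an odd prime and put $W=2p+1$. Choose $a\ge50W^3$ such that $(2W)!$ divides $a+p$, and put $b=a-W-1$. The tree $T_p$ has two adjacent vertices $u$ and $v$. The vertex $u$ carries pendant paths with $a$ and $p-1$ vertices. The vertex $v$ carries pendant paths with $b$ and $p-1$ vertices, and one leaf. Thus $T_p$ has five leaves, and its order is
\begin{equation}\label{eq:order}
n=2a-1\equiv-2p-1\pmod{(2W)!}.
\end{equation}

\begin{lemma}\label{lem:Tp}
The tree $T_p$ is CPET.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:legs}, taking $L$ and $R$ to be the pendant paths with $a$ and $b$ vertices. Let $\lambda$ and $m$ be given, and delete the edge $uv$.

The component of $u$ is a path whose order $a+p$ is divisible by $m$. Cut it into blocks of size $m$. In the component of $v$, list the short path starting from its free end, then the leaf, then $v$, and then $R$. The leaf has position $p$, and any cuts avoiding this position give connected blocks. If $m\ne p$, cut at the multiples of $m$. If $m=p$, then \eqref{eq:order} shows that $\lambda$ has a part $s$ not divisible by $p$, and we cut at $s,\,s+p,\,s+2p,\dots$.

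Keeping only the blocks that meet $K=T_p-(L\cup R)$ verifies $(\ast)$.
\end{proof}

The \emph{period} of a test specialization $\theta$ is the greatest common divisor of the indices $j\ge1$ with $\theta(e_j)>0$, provided that there is such an index.

\begin{lemma}\label{lem:limit}
If a test specialization $\theta$ has period $1$, then $\theta(X_{T_p})>0$ for all sufficiently large $p$.
\end{lemma}

\begin{proof}
Replacing each $\theta(e_j)$ by $\rho^j\theta(e_j)$ with $\rho>0$ does not change the sign of $\theta(X_{T_p})$. We may thus assume that the polynomials
\[
E(z)=\sum_{j\ge0}\theta(e_j)z^j
\qquad\text{and}\qquad
D(z)=E(z)-zE'(z)=1-\sum_{j\ge2}(j-1)\theta(e_j)z^j
\]
satisfy $D(1)=0$. Since the period is $1$, the triangle inequality shows that $z=1$ is the only zero of $D$ in the closed unit disk. It is simple, because $D'(1)<0$.

As in the transfer formula of \cite{TWW26}, we regard $\theta$ as an evaluation at complex color weights. Write $E(z)=\prod_{i=1}^M(1+\xi_iz)$. Then $\theta(X_G)=X_G(\xi_1,\dots,\xi_M)$ for every graph $G$. Moreover, $\sum_i\xi_i=0$, and $\xi_i\ne-1$ since $E(1)>0$.

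Let $f_l(i)$ be the total weight of the proper colorings of a pendant path with $l$ vertices, when the vertex to which it is attached has color $i$. Then $f_0(i)=1$ and $f_l(i)=\theta(X_{P_l})-\xi_if_{l-1}(i)$. Stanley's generating function for paths~\cite[Prop.~5.3]{Sta95} specializes to $\sum_{l\ge0}\theta(X_{P_l})z^l=E(z)/D(z)$. Hence
\[
\sum_{l\ge0}f_l(i)z^l=\frac{E(z)}{1+\xi_iz}\cdot\frac1{D(z)}.
\]
The first factor is a polynomial. It follows that
\[
\lim_{l\to\infty}f_l(i)=\frac\gamma{1+\xi_i},
\qquad\text{where }\gamma=-\frac{E(1)}{D'(1)}>0.
\]

Give $v$ the color $i$ and $u$ the color $j$. The leaf at $v$ contributes $-\xi_i$, so
\[
\theta(X_{T_p})=-\sum_{i\ne j}\xi_i^2\,f_b(i)f_{p-1}(i)\,\xi_j\,f_a(j)f_{p-1}(j).
\]
Put $\eta_i=\xi_i/(1+\xi_i)$. As $p\to\infty$, this expression tends to $\gamma^4\sigma$, where
\[
\sigma=\sum_{i\ne j}\eta_i^2\eta_j^2-\sum_{i\ne j}\eta_i^2\eta_j.
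\]

It remains to prove that $\sigma>0$. Let $\varepsilon_d=e_d(\eta_1,\dots,\eta_M)$. The identity $\prod_i(1+\eta_iz)=E(1+z)/E(1)$ gives
\[
\varepsilon_d=\frac1{E(1)}\sum_{j\ge0}\binom jd\theta(e_j).
\]
In particular, $\varepsilon_1=E'(1)/E(1)=1$. Expanding the two sums in $\sigma$, we obtain
\[
\sigma=2(\varepsilon_2^2-2\varepsilon_3+2\varepsilon_4)-(\varepsilon_2-3\varepsilon_3)
=2\Bigl(\varepsilon_2-\frac12\Bigr)^2+4\varepsilon_4-\varepsilon_3+\varepsilon_2-\frac{\varepsilon_1}2.
\]
Consequently,
\[
\sigma=2\Bigl(\varepsilon_2-\frac12\Bigr)^2+\frac1{6E(1)}\sum_{j\ge2}j(j-2)(j^2-5j+7)\,\theta(e_j).
\]
The coefficient of $\theta(e_j)$ in the last sum vanishes for $j=2$ and is positive for $j\ge3$. Since the period is $1$, some $\theta(e_j)$ with $j\ge3$ is positive. Hence $\sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Choose $M\ge2$ such that $\theta(e_j)=0$ for all $\theta\in\Theta$ and $j>M$. By Dirichlet's theorem, there are infinitely many primes $p>M$ with $p\equiv-1\pmod{M!}$. For these primes, \eqref{eq:order} gives $n\equiv1\pmod{M!}$.

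If $\theta\in\Theta$ has period greater than $1$, then this period does not divide $n$. Thus $\theta(e_\lambda)=0$ for every $\lambda\vdash n$, and $\theta(X_{T_p})=0$. The same holds if $\theta$ vanishes on every $e_j$ with $j\ge1$. The remaining members of $\Theta$ are positive on $X_{T_p}$ for all large $p$ by Lemma~\ref{lem:limit}. Lemma~\ref{lem:Tp} completes the proof.
\end{proof}

\end{document}
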